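\documentclass[12pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[width=6.4in,height=8.5in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\db}{\overline\partial}
\newcommand{\Xr}{X_{\rm reg}}
\newcommand{\Xs}{X_{\rm sing}}
\newcommand{\hp}{H^0_{(2)}(X,L_p)}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[A short proof of universality for random zeros]
{A short proof of universality for zeros of random holomorphic sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the universality theorem of Bayraktar, Coman and
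Marinescu for zeros of random holomorphic sections of a sequence of singular
Hermitian line bundles on a compact normal K\"ahler space. The required Bergman
kernel asymptotics are proved directly, with no resolution of singularities and
no compactness argument for plurisubharmonic functions. The proof also removes
the domination hypothesis on the curvature currents, and gives the optimal
$L^1$ bound for the logarithm of the Bergman kernel function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

This paper is concerned with the equidistribution of zeros of random holomorphic
sections. For the powers of a positive line bundle, Shiffman and Zelditch
\cite{SZ} deduced from Tian's theorem \cite{T} that the normalized zero divisors
converge almost surely to the curvature form. Non-Gaussian ensembles were studied
in \cite{DS,BL,Ba}, singular metrics in \cite{CM,DMM}, and arbitrary sequences of
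line bundles on singular spaces in \cite{CMM1}. Bayraktar, Coman and Marinescu
\cite[Theorem 1.1]{BCM} then proved, in the setting of \cite{CMM1}, that a
logarithmic moment condition on the probability measures suffices. Our aim is to
give a simple and complete proof of their theorem.

We make the following assumptions.

\smallskip
(A1) $X$ is a compact reduced normal complex space of pure dimension $n\geq1$,
with a K\"ahler form $\omega$. We put $V=\int_X\omega^n$.

\smallskip
(A2) For $p\geq1$, $(L_p,h_p)$ is a singular Hermitian holomorphic line bundle on
$X$ with $c_1(L_p,h_p)\geq a_p\omega$, where $0<a_p\to\infty$. We put
$A_p=\int_Xc_1(L_p,h_p)\wedge\omega^{n-1}$.

\smallskip
Note that $A_p\geq a_pV\to\infty$. Let $\hp$ be the space of holomorphic sections
of $L_p$ which are square integrable for $h_p$ and $\omega^n/n!$, and let $d_p$ be
its dimension. An orthonormal basis identifies it with $\C^{d_p}$, on which we are
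given a probability measure $\sigma_p$.

\smallskip
(B) For some $\nu\geq1$ and some constants $C_p>0$, all unit vectors
$u\in\C^{d_p}$ satisfy
\[
\int_{\C^{d_p}}\big|\log|\langle a,u\rangle|\big|^\nu\,d\sigma_p(a)\leq C_p\,.
\]

We write $\sigma=\prod_p\sigma_p$, and $\E$ for the expectation. The current of
integration on the zero divisor of a section $s$ is denoted by $[s=0]$.

\begin{Theorem}\label{T:main}
Under the assumptions (A1), (A2) and (B) we have:

\smallskip\noindent
(i) If $C_pA_p^{-\nu}\to0$, then
$\frac1{A_p}\big(\E[s_p=0]-c_1(L_p,h_p)\big)\to0$ weakly on $X$.

\smallskip\noindent
(ii) If $\liminf_{p\to\infty}C_pA_p^{-\nu}=0$, then there is a fixed subsequence
$p_j\nearrow\infty$ along which, for $\sigma$-almost every $\{s_p\}$,
\begin{equation}\label{e:conv}
\frac{\log|s_p|_{h_p}}{A_p}\to0\ \text{ in }L^1(X,\omega^n),\qquad
\frac{[s_p=0]-c_1(L_p,h_p)}{A_p}\to0\ \text{ weakly on }X.
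\end{equation}

\noindent
(iii) If $\sum_pC_pA_p^{-\nu}<\infty$, then for $\sigma$-almost every $\{s_p\}$
the convergence \eqref{e:conv} holds along the whole sequence.
\end{Theorem}

This is \cite[Theorem 1.1]{BCM} with one hypothesis fewer. When $X$ is singular,
it is assumed there, as in \cite{CMM1}, that
\begin{equation}\label{e:dom}
c_1(L_p,h_p)\leq A_pT_0\quad\text{for all }p,
\end{equation}
for a fixed positive closed current $T_0$ with local potentials. We do not need
\eqref{e:dom}. The off-diagonal kernel estimate of \cite{BCM} is an independent
result and is not discussed here.

The probabilistic part of the proof in \cite{BCM} is brief, and we keep it. The
difficulty lies in the result quoted there from \cite[Theorem 1.1]{CMM1}: the
Bergman kernel functions $P_p$ satisfy $A_p^{-1}\log P_p\to0$ in $L^1$. The proof
of that result starts by resolving the singularities of $X$ and constructing
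suitable metrics on the resolution. On compact subsets of the regular locus,
$\log P_p$ is bounded from below by $L^2$ methods, and from above by the
oscillation of the weights of $h_p$. One then extracts convergent subsequences of
normalized weights and applies Hartogs' lemma. A second compactness argument,
carried out on the resolution and using \eqref{e:dom}, deals with the singular
locus. The more recent paper \cite{CMM2} follows the same scheme. We replace it by
one inequality for a single line bundle.

\begin{Theorem}\label{T:Bergman}
Let $(X,\omega)$ satisfy (A1). There are constants $a_0,C>0$ with the following
property. If $(L,h)$ is a singular Hermitian holomorphic line bundle with
$c_1(L,h)\geq a_0\omega$, and $A=\int_Xc_1(L,h)\wedge\omega^{n-1}$, then the
Bergman kernel function $P$ of $H^0_{(2)}(X,L)$ satisfies
\[
\int_X|\log P|\,\omega^n\leq nV\log(1+A)+C.
\]
\end{Theorem}

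For the powers of one line bundle on a manifold, a bound $O(\log p)$ was obtained
by Dinh, Ma and Marinescu \cite{DMM}.

The proof rests on two observations. First, no pointwise upper bound for $P$ is
needed. The integral of $P$ is the dimension of the Bergman space, and this is
$O((1+A)^n)$ because a section cannot vanish at a given point to order more than
$CA$. Second, $\log P$ has an integrable lower bound which does not depend on
$(L,h)$. It is obtained by solving one $\db$-equation on the regular locus itself,
for a volume form built from local generators of the anticanonical sheaf. Beyond
the basic theory of complex spaces and currents, we use only the
Ohsawa--Takegoshi theorem in a ball and the H\"ormander--Demailly estimate. Both
are also used in \cite{CMM1}.

Several of the devices are classical. The count of jets is that of Siegel's lemma
(see \cite[Lemma 2.2.6]{MM}). The construction of a section by local extension and
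a $\db$-correction with a logarithmic pole is due to Demailly \cite{D3}, and is
the one used in \cite{CM,CMM1}. The gluing in Lemma \ref{L:vol} also goes back to
\cite{D3}. When the canonical sheaf is invertible, our volume form is an adapted
measure in the sense of \cite{EGZ}.

Section \ref{S:prelim} states the tools and constructs the volume form. Theorem
\ref{T:Bergman} is proved in Section \ref{S:berg}, and Theorem \ref{T:main} in
Section \ref{S:equi}.

\section{Preliminaries}\label{S:prelim}

Throughout, $(X,\omega)$ satisfies (A1), $\Xr$ and $\Xs$ are its regular and
singular loci, and $dd^c=\frac i\pi\partial\db$. Lebesgue measure is denoted by
$d\lambda$. The letters $c,C$ stand for positive constants which may change from
line to line, but never depend on the line bundle or on its metric.

\subsection{Currents and singular metrics on normal spaces}\label{SS:cur}
Smooth forms on $X$ are local restrictions of smooth forms under embeddings
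$z=(z_1,\dots,z_N)$ into $\C^N$, and currents are defined by duality \cite{D2}.
The form $\omega$ is locally comparable to the restriction of the Euclidean form.
Thus every smooth $(n,n)$-form on $X$ is bounded by a multiple of $\omega^n$.

By normality, $\Xs$ has codimension at least two, each connected component of $X$
has connected regular locus, and holomorphic and plurisubharmonic (psh) functions
extend across $\Xs$ \cite{GR1,GR2}. A psh function which is not identically
$-\infty$ on any open set is locally integrable for $\omega^n$
\cite[Proposition 1.8]{D2}. Its $dd^c$ is a positive closed current, which has no
mass on $\Xs$ for reasons of dimension.

Let $(L,h)$ be a singular Hermitian holomorphic line bundle with $c_1(L,h)\geq0$.
For a local holomorphic frame $e$ we have $|e|_h=e^{-\varphi}$, where the weight
$\varphi$ is psh and $dd^c\varphi=c_1(L,h)$. If $S\in H^0(X,L)$ does not vanish
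identically on any component of $X$, the Lelong--Poincar\'e formula reads
\begin{equation}\label{e:LP}
\big\langle[S=0]-c_1(L,h),\Phi\big\rangle=\int_X\log|S|_h\,dd^c\Phi
\end{equation}
for all smooth $(n-1,n-1)$-forms $\Phi$ on $X$.

The Bergman space $H^0_{(2)}(X,L)$ has the norm
$\|S\|^2=\int_{\Xr}|S|_h^2\,\omega^n/n!$. If $S_1,\dots,S_d$ is an orthonormal
basis, its Bergman kernel function is $P=\sum_j|S_j|_h^2$. It is defined wherever
the weights are finite, hence almost everywhere, and
\begin{equation}\label{e:P}
|S(x)|_h^2\leq P(x)\|S\|^2,\qquad\int_XP\,\frac{\omega^n}{n!}=d.
\end{equation}

\subsection{Two $L^2$ theorems}\label{SS:L2}
The first is the theorem of Ohsawa and Takegoshi for extension from a point. The
factor $r^{2n}$ comes from scaling.

\begin{Theorem}[\cite{OT}]\label{T:OT}
Let $\phi$ be psh on the ball $B(0,r)\subset\C^n$, with $\phi(0)>-\infty$. There
is a holomorphic function $g$ on $B(0,r)$ such that $g(0)=1$ and
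\[
\int_{B(0,r)}|g|^2e^{-2\phi}\,d\lambda\leq C\,r^{2n}e^{-2\phi(0)},
\]
where $C$ depends only on $n$.
\end{Theorem}

A smooth positive volume form $\mu$ on a complex manifold $Y$ is the same thing as
a Hermitian metric on $K_Y^{-1}$. Its curvature is $\ric(\mu)=dd^c\eta$, where
$\mu=e^{-2\eta}d\lambda$ in holomorphic coordinates. Demailly's estimate for
$(n,1)$-forms with values in $L\otimes K_Y^{-1}$ can then be stated as follows.

\begin{Theorem}[{\cite[Th\'eor\`eme 5.1]{D1}}]\label{T:db}
Let $Y$ be a manifold admitting a complete K\"ahler metric, $\omega$ any K\"ahler
form on $Y$, and $\mu$ a smooth positive volume form. Let $(L,h)$ be a singular
Hermitian holomorphic line bundle on $Y$ with $c_1(L,h)+\ric(\mu)\geq\omega$. If
$\beta$ is a $\db$-closed $L$-valued $(0,1)$-form with
$\int_Y|\beta|^2_{h,\omega}\,\mu<\infty$, then $\beta=\db u$ for a section $u$
such that
\[
\int_Y|u|_h^2\,\mu\leq\int_Y|\beta|^2_{h,\omega}\,\mu.
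\]
\end{Theorem}

\subsection{A volume form on the regular locus}\label{SS:vol}
In general $\ric(\omega^n)$ is not bounded from below on $\Xr$. The next lemma
corrects this. Its last assertion is well known \cite{D1,O}. If $X$ is smooth one
can simply take $Q=1$.

\begin{Lemma}\label{L:vol}
There are a smooth function $Q:\Xr\to(0,1]$ and a constant $b>0$ such that
$\log Q\in L^1(X,\omega^n)$ and the volume form $\mu=\omega^n/Q$ satisfies
$\ric(\mu)\geq-b\,\omega$. Moreover, $\Xr$ admits a complete K\"ahler metric.
\end{Lemma}

\begin{proof}
Let $\Omega_X^n$ be the $n$-th exterior power of the sheaf of K\"ahler
differentials. Its dual $\mathscr F=\mathscr Hom(\Omega^n_X,\mathscr O_X)$ is
coherent, and on $\Xr$ it is the sheaf of holomorphic $n$-vector fields. If $v$ is
a local section of $\mathscr F$ and $z$ is a local embedding, the components
$v(dz_I)$, $|I|=n$, are holomorphic functions, also at the singular points. The
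function $|v|^2_\omega$ is locally comparable to $\sum_I|v(dz_I)|^2$.

Cover $X$ by finitely many open sets $U_\alpha$, on each of which $\mathscr F$ is
generated by finitely many sections $v_{\alpha k}$. Choose real functions
$\chi_\alpha\in\mathscr C_0^\infty(U_\alpha)$ with no common zero, and set
\[
Q=\sum_{\alpha,k}\chi_\alpha^2\,|v_{\alpha k}|_\omega^2>0\quad\text{on }\Xr.
\]
Let $x\in X$ and choose $\alpha$ with $\chi_\alpha(x)\neq0$. Every section of
$\mathscr F$ near $x$ is a holomorphic combination of the $v_{\alpha k}$. Hence
$Q$ is comparable near $x$ to $\sum_{k,I}|v_{\alpha k}(dz_I)|^2$, whose logarithm
is psh. It follows that $Q$ is bounded and that $\log Q$ is integrable. For the
same reason, and by compactness,
\begin{equation}\label{e:gen}
|v_{\alpha k}|_\omega^2\leq CQ\quad\text{on }\Xr\cap\supp\chi_\alpha,
\text{ for all }\alpha,k.
\end{equation}
Rescaling the $\chi_\alpha$, we may assume $Q\leq1$.

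In holomorphic coordinates $w$ on $\Xr$, write
$v_{\alpha k}=g_{\alpha k}\,\partial_{w_1}\wedge\dots\wedge\partial_{w_n}$. Then
$\mu$ is a constant multiple of $d\lambda/\Gamma$, where
$\Gamma=\sum|\chi_\alpha g_{\alpha k}|^2$. Consider the dense open set where each
$\chi_\alpha g_{\alpha k}$ is either nonzero or locally identically zero, and
discard the zero terms. By convexity of the function $t\mapsto\log\sum_je^{t_j}$,
\[
\ric(\mu)=\frac12\,dd^c\log\Gamma
\geq\sum_{\alpha,k}\frac{|\chi_\alpha g_{\alpha k}|^2}{\Gamma}\,
dd^c\log|\chi_\alpha|
=\sum_{\alpha,k}\frac{|v_{\alpha k}|^2_\omega}{Q}
\big(\chi_\alpha dd^c\chi_\alpha-d\chi_\alpha\wedge d^c\chi_\alpha\big).
\]
The forms in parentheses are smooth on $X$ and supported in $\supp\chi_\alpha$.
So \eqref{e:gen} gives $\ric(\mu)\geq-b\,\omega$ on the dense set, and by
continuity on all of $\Xr$.

Finally, let the $v_{\alpha k}$ be instead functions generating the ideal sheaf of
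$\Xs$, and put $\tau=\frac12\log\sum|\chi_\alpha v_{\alpha k}|^2-C\leq-1$. This
function is smooth on $\Xr$ and tends to $-\infty$ at $\Xs$. The same computation
gives $dd^c\tau\geq-b_1\omega$ for some $b_1>0$. Therefore
\[
(b_1+1)\,\omega-dd^c\log(-\tau)\geq\omega+\tau^{-2}d\tau\wedge d^c\tau.
\]
For this K\"ahler metric the exhaustion function $\log(-\tau)$ has bounded
gradient, so the metric is complete.
\end{proof}

\section{Bergman kernel estimates}\label{S:berg}

We bound $\log P$ from below in Section \ref{SS:low}. In Section \ref{SS:dim} we
bound the dimension of the Bergman space and deduce Theorem \ref{T:Bergman}.

\subsection{An integrable lower bound}\label{SS:low}

\begin{Proposition}\label{P:low}
There are a constant $a_0>0$ and a function $0\leq q\in L^1(X,\omega^n)$, both
depending only on $(X,\omega)$, such that $\log P\geq-q$ almost everywhere
whenever $c_1(L,h)\geq a_0\omega$.
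\end{Proposition}

\begin{proof}
As $X$ is compact, it is enough to find $a_0$ and $q$ for which the inequality
holds near a given point $x_0\in X$. Let $Q,\mu,b$ be as in Lemma \ref{L:vol}.

We use the local parametrization theorem \cite[Ch.\ II, Theorem 4.19]{D4}. It
provides a neighborhood $U$ of $x_0$, an embedding $z$ of $U$ into
$\C^n\times\C^{N-n}$, a polydisc $\Delta\subset\C^n$ and a holomorphic function
$\delta\not\equiv0$ on $\Delta$ with the following properties. The projection
$f=(z_1,\dots,z_n):U\to\Delta$ is proper, the set $\{\delta\circ f\neq0\}$ is
dense in $U$, and $f$ restricts on this set to an unramified covering of complex
manifolds over $\{\delta\neq0\}$. After shrinking $\Delta$ and rescaling, $z(U)$
has diameter at most $1$, $\delta$ is Lipschitz, and $\omega$ is comparable on $U$
to the Euclidean form.

Fix a neighborhood $U'\Subset U$ of $x_0$ and a function
$\theta\in\mathscr C_0^\infty(U)$ with $0\leq\theta\leq1$ and $\theta=1$ near
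$\overline{U'}$. For $x\in U'$ put $G_x=\theta\log|z-z(x)|\leq0$. This function is
psh near $\overline{U'}$, and elsewhere its second derivatives are bounded
uniformly in $x$. Hence $dd^cG_x\geq-b'\omega$ on $\Xr$, with $b'>0$ independent
of $x$. We take $a_0=b+nb'+1$.

Now let $c_1(L,h)\geq a_0\omega$. Fix a point $x\in U'$ at which
$\delta\circ f\neq0$ and the weights of $h$ are finite; almost every point of $U'$
is such. The constants below do not depend on $x$. If $c$ is small enough, then
\[
r:=c\,|\delta(f(x))|\leq1\qquad\text{and}\qquad
B(f(x),r)\subset\Delta\setminus\{\delta=0\}.
\]
Let $W\subset\Xr$ be the sheet over this ball which contains $x$. Then $w=f-f(x)$
maps $W$ biholomorphically onto $B(0,r)$. Write $\mu=e^{-2\eta}d\lambda(w)$ on
$W$. Since $z$ is a bounded holomorphic function of $w$, Cauchy's inequalities
give $\omega^n\leq Cr^{-2n}d\lambda(w)$ at $x$. In other words,
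$r^{2n}e^{-2\eta(x)}\leq C/Q(x)$.

The bundle $L$ is trivial on the ball $W$. If $\varphi$ is a weight of $h$ there,
then $\varphi+\eta$ is psh, because $a_0\geq b$. Theorem \ref{T:OT} yields a
holomorphic section $s$ of $L$ on $W$ with
\begin{equation}\label{e:loc}
|s(x)|_h=1,\qquad\int_W|s|_h^2\,\mu\leq Cr^{2n}e^{-2\eta(x)}\leq\frac C{Q(x)}\,.
\end{equation}

Choose $\xi\in\mathscr C_0^\infty(W)$ with $0\leq\xi\leq1$, $\xi=1$ for
$|w|\leq r/2$, and $|\db\xi|_\omega\leq C/r$. This is possible since the
$|dw_j|_\omega$ are bounded. On the support of $\db\xi$ we have
\[
G_x\geq\log|z-z(x)|\geq\log|w|\geq\log(r/2).
\]
By the choice of $a_0$, Theorem \ref{T:db} applies on $\Xr$ to the metric
$he^{-2nG_x}$ and the form $\beta=\db(\xi s)$. Using \eqref{e:loc}, we obtain $u$
with $\db u=\db(\xi s)$ and
\begin{equation}\label{e:u}
\int_{\Xr}|u|_h^2\,e^{-2nG_x}\mu\leq\frac{C}{r^{2n+2}\,Q(x)}\,.
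\end{equation}
Near $x$ the section $u$ is holomorphic, $e^{-2\varphi}$ is bounded below by a
positive constant, and $e^{-2nG_x}$ is comparable to the non-integrable function
$|w|^{-2n}$. Hence $u(x)=0$.

The section $S=\xi s-u$ is holomorphic on $\Xr$, so it extends to $X$ by
normality, and $|S(x)|_h=1$. Since $\omega^n\leq\mu\leq e^{-2nG_x}\mu$, the
estimates \eqref{e:loc} and \eqref{e:u} give $\|S\|^2\leq Cr^{-2n-2}/Q(x)$. By
\eqref{e:P},
\[
\log P(x)\geq\log Q(x)+(2n+2)\log|\delta(f(x))|-C.
\]
The right-hand side is integrable on $U'$ and does not depend on $(L,h)$.
\end{proof}

\subsection{Proof of Theorem \ref{T:Bergman}}\label{SS:dim}

\begin{Lemma}\label{L:dim}
If $c_1(L,h)\geq0$ and $A=\int_Xc_1(L,h)\wedge\omega^{n-1}$, then
$\dim H^0(X,L)\leq C(1+A)^n$.
\end{Lemma}

\begin{proof}
Treating the components separately, we may assume that $X$ is connected. Fix a
coordinate ball $B\Subset\Xr$ with center $y$, and let $0\neq S\in H^0(X,L)$. As
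$\omega$ is closed, \eqref{e:LP} with $\Phi=\omega^{n-1}$ shows that $[S=0]$ has
mass $A$. The Lelong number of $[S=0]$ at $y$ is the vanishing order $\ord_yS$, so
Lelong's monotonicity inequality \cite[Ch.\ III, \S5]{D4} gives
\[
\ord_yS\leq C\int_B[S=0]\wedge\omega^{n-1}\leq CA.
\]
A section is therefore determined by its Taylor coefficients at $y$ of order at
most $CA$. There are at most $(1+CA)^n$ of these.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Bergman}]
Let $a_0,q$ be as in Proposition \ref{P:low}, and let $d=\dim H^0_{(2)}(X,L)$.
The proposition shows that $d\geq1$ and $\log P\geq-q$. On the other hand,
$\log P\leq\log d+P/d$. Hence
\[
|\log P|\leq q+\log d+P/d\quad\text{almost everywhere}.
\]
Integrating, and using \eqref{e:P} and Lemma \ref{L:dim}, we get
\[
\int_X|\log P|\,\omega^n\leq\int_Xq\,\omega^n+V\log d+n!
\leq nV\log(1+A)+C.\qedhere
\]
\end{proof}

\begin{Remark}
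The term $nV\log(1+A)$ cannot be improved. For $\mathscr O(p)$ on $\mathbb P^n$
with the Fubini--Study metrics, we have $A=pV$, and $P$ is the constant
$\frac{n!}V\binom{p+n}n$.
\end{Remark}

\section{Equidistribution of random zeros}\label{S:equi}

It remains to combine Theorem \ref{T:Bergman} with condition (B). The argument is
that of \cite[Section 4.1]{BCM}.

\subsection{Proof of Theorem \ref{T:main}}
Discarding finitely many $p$, we may assume that $a_p\geq a_0$. Let
$S_1^p,\dots,S^p_{d_p}$ be the chosen orthonormal basis of $\hp$, and let $P_p$ be
the Bergman kernel function. For $s_p\in\hp$ put
\[
N_p=\int_X\big|\log|s_p|_{h_p}\big|\,\omega^n,\qquad
Z_p=\int_X\Big|\log\frac{|s_p|_{h_p}}{\sqrt{P_p}}\Big|\,\omega^n.
\]
For almost every $x$ we have $0<P_p(x)<\infty$. At such a point, the coordinates
of the vectors $S_j^p(x)/\sqrt{P_p(x)}$ in a unit frame of $L_p$ form a unit
vector of $\C^{d_p}$. Thus (B) gives
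\[
\E\,\Big|\log\frac{|s_p(x)|_{h_p}}{\sqrt{P_p(x)}}\Big|^\nu\leq C_p\,.
\]
By H\"older's inequality and Tonelli's theorem for the first estimate, and by
Theorem \ref{T:Bergman} for the second,
\begin{equation}\label{e:key}
\E\,Z_p^\nu\leq V^\nu C_p\,,\qquad N_p\leq Z_p+\frac{nV}2\log(1+A_p)+C.
\end{equation}
In particular $N_p$ is almost surely finite, so that $[s_p=0]$ is almost surely
defined. For each test form $\Phi$ there is, by \eqref{e:LP}, a constant $C_\Phi$
independent of $p$ such that
\begin{equation}\label{e:test}
\big|\big\langle[s_p=0]-c_1(L_p,h_p),\Phi\big\rangle\big|\leq C_\Phi N_p\,.
\end{equation}
One can take $C_\Phi=\sup_{\Xr}|dd^c\Phi/\omega^n|$. Since $\E N_p<\infty$, the
current $\E[s_p=0]$ is well defined.

\smallskip
(i) As $A_p\to\infty$, \eqref{e:key} gives
$\E N_p/A_p\leq V(C_pA_p^{-\nu})^{1/\nu}+o(1)\to0$. The claim follows by taking
expectations in \eqref{e:test}.

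\smallskip
(iii) By \eqref{e:key},
$\E\sum_p(Z_p/A_p)^\nu\leq V^\nu\sum_pC_pA_p^{-\nu}<\infty$. Hence $Z_p/A_p\to0$
almost surely, and then $N_p/A_p\to0$. This is the first assertion of
\eqref{e:conv}. By \eqref{e:test} it implies the second, for all $\Phi$ at once.

\smallskip
(ii) Choose $p_j\nearrow\infty$ with $C_{p_j}A_{p_j}^{-\nu}\leq2^{-j}$, and apply
(iii) to this subsequence. \qed

\begin{Remark}
For the normalized area measures on the unit spheres of $\hp$, the results of
\cite[Theorem 4.2]{CMM1} and \cite[Section 4.2.3]{BCM} assume that
$(\log d_p)/A_p$ tends to $0$, at least along a subsequence. By Lemma \ref{L:dim}
we have $\log d_p=O(\log A_p)$, so this assumption always holds.
\end{Remark}

\end{document}
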